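\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\pf}{{\it Proof.\ }}
\newcommand{\epf}{\hphantom{a}\rule{6pt}{6pt}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\eps}{\varepsilon}

\title{Every smooth plane curve of degree at least four is determined
by its bitangents.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two smooth complex plane curves of degrees at least four
coincide if they have the same set of bitangent lines. The points of contact,
the multiplicities of the lines and the degrees are not assumed to be given.
This was known for general curves (Caporaso and Sernesi) and for all quartics
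(Lehavi). We apply the orbifold Bogomolov--Miyaoka--Yau inequality to the two
dual curves and to their union, and obtain an inequality for the Pl\"ucker
characters of two different curves with the same bitangents. It gives
uniqueness also for nodal curves of degree $d$ with fewer than $d(3d-14)/18$
nodes. For curves with arbitrary singularities, uniqueness among curves of
degree at most $d$ is proved when the class exceeds $\sqrt{40}\,d^{3/2}$.
\end{abstract}

\section*{Introduction}

Let $C\subset\PP^2$ be a smooth complex curve of degree $d\ge 4$. A line is
called a {\it bitangent} of $C$ if it touches $C$ at two or more points, or
has contact of order at least four at some point. Denote by $\theta(C)$ the
set of bitangents. It is a finite subset of the dual plane, contained in the
singular locus of the dual curve $B$. By Pl\"ucker's formulae, for a general
$C$ it consists of $\frac12 d(d-2)(d^2-9)$ points, the nodes of $B$.

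In this paper we consider the question whether $C$ can be recovered from
$\theta(C)$. For quartics it goes back to Aronhold, who reconstructed the curve
from certain systems of seven bitangents; the definition of these systems,
however, involves the points of contact. Caporaso and Sernesi \cite{CS1} posed
the question for the lines alone, in every degree $d\ge4$, and answered it for
{\it general} curves. In \cite{CS2} they extended their result on quartics to
general canonical curves. Lehavi \cite{Le} removed the assumption of
generality for $d=4$. He gave an explicit reconstruction, whose proof uses Prym
varieties and the classification of finite 2-transitive groups. We do not know
of an earlier result for all smooth curves of a degree $d\ge5$.

Firstly, we give the complete answer for smooth curves.

\begin{thm}\label{T1}
Let $C_1,C_2\subset\PP^2$ be smooth curves of degrees $d_1,d_2\ge4$. If the
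sets $\theta(C_1)$ and $\theta(C_2)$ are equal, then $C_1=C_2$.
\end{thm}

Apart from the case $d_1=d_2=4$, this is a consequence of a more general
theorem. We call an irreducible plane curve {\it immersed} if all its local
branches are smooth; nodal curves are examples. Bitangents of an immersed curve
are defined as above, with branches in place of points. If $g$ is the geometric
genus, we set $\delta=\frac12(d-1)(d-2)-g$. The class of the curve, i.e.\ the
degree of $B$, is then $n=d(d-1)-2\delta$.

\begin{thm}\label{T2}
If $C_1$ and $C_2$ are different immersed curves of degrees $d_1,d_2\ge4$ and
$\theta(C_1)=\theta(C_2)$, then
$$
54(\delta_1+\delta_2)\ \ge\ 3d_1(3d_1-14)+3d_2(3d_2-14)+2(n_1-n_2)^2 .
\eqno(1)
$$
\end{thm}

\noindent{\bf Corollary.} The map $C\mapsto\theta(C)$ is injective on the set
of all immersed curves, of all degrees, with $\delta<d(3d-14)/18$.

\vspace{0.2cm}

Secondly, we treat arbitrary singularities. A line is called a {\it proper
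bitangent} if it is the tangent line of at least two local branches of the
curve.

\begin{thm}\label{T3}
Let $C_1$ be an irreducible plane curve of degree $d$ and class $n$, and let
$C_2\ne C_1$ be an irreducible plane curve with $2\le\deg C_2\le d$. Then at
least
$$
\frac{n^2}{2d^2}-20d
$$
lines are proper bitangents of exactly one of the two curves. In particular,
if $n^2>40d^3$, then $C_1$ is determined by its proper bitangents among the
irreducible curves of degree at most $d$.
\end{thm}

For example, the last assertion applies to every nodal curve of genus
$g\ge\sqrt{10}\,d^{3/2}$.

For general curves of degree $d\ge5$ the argument of \cite[1.2]{CS1} is very
short: each common node of the dual curves $B_1$ and $B_2$ contributes at least
4 to their intersection number, and the total exceeds the B\'ezout number. On a
special curve many bitangents may merge into one line, and the set $\theta(C)$
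does not record how many. A common point of multiplicity $m$ on $B_1$ and 2 on
$B_2$ takes the place of about $m^2/2$ nodes of $B_1$, but may contribute only
$2m$ to the intersection number. So this count does not apply to arbitrary
curves.

We measure the merging by the sum of the numbers $(m-2)^2$ over $\theta(C)$,
corrected by the number of ordinary cusps of $B$, and estimate it from both
sides. Our tool is Langer's orbifold form \cite{La} of the
Bogomolov--Miyaoka--Yau inequality. The use of such inequalities to constrain
multiple points is due to Hirzebruch \cite{H} for arrangements of lines; see
also \cite[\S11]{La}. The class of $B$ is small compared with its degree, and
for this reason $B$ behaves like an arrangement. The inequality for $B_i$ shows
that the sum is at most about $\frac23n_i^2$. The main point is to apply the
same inequality to the union $B_1\cup B_2$. If the bitangents coincide, this
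gives a lower bound for the two sums together with the same leading term, and
the terms of lower order are incompatible. The proof is independent of
\cite{CS1} and \cite{Le}. It gives uniqueness, but not a formula for the curve.

\vspace{0.1cm}

In \S1 we collect the facts on singularities of dual curves which we need.
In \S2 Langer's inequality is rewritten in terms of the degree and the class.
The upper bound is obtained in \S3; the lower bound and the main inequality (1)
are obtained in \S4. Theorem \ref{T1} is proved in \S5, and Theorem \ref{T3}
in \S6.

\section{Singularities of the dual curve.}

{\bf 1.1.} {\it Branches and multiplicities.}
Let $C\subset\PP^2$ be an irreducible curve of degree $d\ge2$ and geometric
genus $g$, and let $B$ be its dual, of degree $n$. By biduality the dual of $B$
is $C$, and the two curves have the same normalization. In particular, $B$ has
class $d$, different curves have different duals, and the branches of $B$ at a
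point $l$ correspond to the branches of $C$ with tangent line $l$.

Let $x=t^a$, $y=ct^k+\dots$, where $k>a$ and $c\ne0$, be a branch of $C$ with
tangent line $l:y=0$. Its tangent at the point $t$ is $y=px+s$, where
\begin{equation}\label{branch}
p=c\,\frac ka\,t^{k-a}+\dots,\qquad s=c\Bigl(1-\frac ka\Bigr)t^k+\dots
\end{equation}
Thus the corresponding branch of $B$ has multiplicity $k-a$.

Denote by $m=m(l)$ the multiplicity of $B$ at $l$, and by $r=r(l)$ the number
of branches; both are zero if $l\notin B$. If $(a_j,k_j)$, $j=1,\dots,r$, are
the characters of the branches of $C$ tangent to $l\in B$, then
\begin{equation}\label{mult}
m=\sum_j(k_j-a_j),\qquad \sum_jk_j\le (C\cdot l)=d,\qquad
\mbox{hence}\quad m\le d-r .
\end{equation}

\vspace{0.1cm}

{\bf 1.2.} {\it The Pl\"ucker formulae.}
Let $\Gamma$ be a reduced plane curve of degree $N$, with normalization
$\tilde\Gamma$. Its class $N^*$ is the sum of the degrees of the duals of its
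non-linear components. Write $m_P$ and $r_P$ for the multiplicity and the
number of branches at $P$, and $e$ for the topological Euler characteristic.
The Hurwitz formula for the projection from a general point reads
\begin{equation}\label{hurwitz}
-e(\tilde\Gamma)=-2N+N^*+\sum_P(m_P-r_P).
\end{equation}
Set $\kappa=\sum_l(m(l)-r(l))$. We apply (\ref{hurwitz}) to $B$ and use
$2g-2\le d(d-3)$ and $n\le d(d-1)$. This gives
\begin{equation}\label{kappa}
\kappa=2g-2+2n-d\ \le\ 3d(d-2).
\end{equation}
A point of multiplicity $m$ lowers the genus by at least $m(m-1)/2$. Therefore
\begin{equation}\label{genus}
\sum_lm(m-1)\ \le\ (n-1)(n-2)-2g .
\end{equation}

\vspace{0.1cm}

{\bf 1.3.} {\it The dual of an immersed curve.}
Now let $C$ be immersed, so that all $a_j=1$. Formula (\ref{hurwitz}) for $C$
gives
\begin{equation}\label{class}
n=2d+2g-2=d(d-1)-2\delta,\qquad\mbox{and so}\qquad \kappa=3(n-d).
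\end{equation}
By (\ref{mult}), a line belongs to $\theta=\theta(C)$ if and only if $r\ge2$ or
$m\ge3$. The remaining singular points of $B$ have $r=1$, $m=2$, $k=3$. By
(\ref{branch}) they are ordinary cusps. Denote their set by $F$ and their
number by $f$. Thus $\Sing B=\theta\sqcup F$.

\begin{lem}\label{L1}
For an immersed curve we have
\begin{align}
\sum_{l\in\theta}m(m-1)+2f\ &\le\ n^2-4n+2d,\label{G}\\
2\sum_{l\in\theta}(m-2)+f\ &\ge\ 3(n-d).\label{K}
\end{align}
\end{lem}

\pf The first inequality is (\ref{genus}) with $2g-2=n-2d$. For the second,
note that $3(n-d)=\kappa=f+\sum_\theta(m-r)$, and that $m-r\le2(m-2)$ on
$\theta$. Indeed, if $m=2$, then $r=2$; and if $m\ge3$, then $m-1\le 2(m-2)$.
\epf

\vspace{0.2cm}

{\bf 1.4.} {\it Log canonicity.}
We use three standard facts on effective $\mathbb{Q}$-divisors $D$ on a smooth
surface $X$ (see \cite{Ko}).

(i) If the pairs $(X,D_j)$ are log canonical, $\lambda_j\ge0$ and
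$\sum\lambda_j\le1$, then $(X,\sum\lambda_jD_j)$ is log canonical. This holds
because discrepancies are affine functions of $D$.

(ii) If $D$ has multiplicity at most 1 at every point, then $(X,D)$ is log
canonical.

(iii) For $k\ge3$, a branch parametrized by two series of orders $k-1$ and $k$
has log canonical threshold $\frac1{k-1}+\frac1k$ (Igusa's formula,
\cite[\S8]{Ko}).

\begin{lem}\label{L2}
If $C$ is immersed, then the pair $(\PP^2,\frac2dB)$ is log canonical. If
$C_1$ and $C_2$ are immersed, then so is the pair
$\bigl(\PP^2,\frac2{d_1+d_2}(B_1+B_2)\bigr)$.
\end{lem}

\pf Let $\beta_1,\dots,\beta_r$ be the branches of $B$ at $l$. Each divisor
$\frac2{k_j}\beta_j$ is log canonical. For $k_j=2$ the branch is smooth, and
for $k_j\ge3$ we use (\ref{branch}) and (iii). Near $l$ we have
$$
\frac2d\,B=\sum_j\frac{k_j}d\cdot\frac2{k_j}\,\beta_j ,
$$
so the first assertion follows from (\ref{mult}) and (i). The second follows
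from the first and (i), with $\lambda_i=d_i/(d_1+d_2)$.
\epf

\section{Multiple points of a plane curve of given class.}

{\bf 2.1.} {\it Langer's inequality.}
Let $\Gamma\subset\PP^2$ be a reduced curve of degree $N$, and let
$0<\alpha\le1$ be a rational number such that $(\PP^2,\alpha\Gamma)$ is log
canonical. In \cite{La} a local orbifold Euler number $e_P$ is attached to each
$P\in\Sing\Gamma$. It depends only on $\alpha$ and on the analytic type of the
germ $(\Gamma,P)$. We need only the following properties.

\begin{thm}[\cite{La}]\label{TL}
(a) If $\alpha N\ge3$, then
$$
(\alpha N-3)^2\ \le\ 3\Bigl(3-\alpha\,e(\Gamma\setminus\Sing\Gamma)
+\sum_{P\in\Sing\Gamma}(e_P-1)\Bigr).
$$

(b) For every singular point, $e_P\le(1-\alpha m_P/2)^2$.

(c) For an ordinary cusp, $e_P=1-2\alpha$ if $\alpha\le\frac16$, and
$e_P=\frac32(\frac56-\alpha)^2$ if $\frac16\le\alpha\le\frac56$.
\end{thm}

Part (a) is Theorem 0.1 of \cite{La} for the pair $(\PP^2,\alpha\Gamma)$, part
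(b) is property (0.2.3) there, and part (c) is given in 11.2 there.

\vspace{0.2cm}

{\bf 2.2.} {\it The inequality in terms of the class.}
Define numbers $q_P$ by
$$
e_P=1-\alpha m_P+\frac{\alpha^2}4\,q_P .
$$
Then (b) says that
\begin{equation}\label{q}
q_P\le m_P^2 .
\end{equation}
By (c), an ordinary cusp has $q_P=0$ for $\alpha\le\frac16$ and
$q_P=6(1-\frac1{6\alpha})^2$ for $\frac16\le\alpha\le\frac56$. Hence for an
ordinary cusp
\begin{equation}\label{qc}
q_P\le\frac83\quad\mbox{if }\ \alpha\le\frac12,\qquad\qquad
q_P\le\frac23\quad\mbox{if }\ \alpha\le\frac14 .
\end{equation}

\begin{prop}\label{P1}
If $(\PP^2,\alpha\Gamma)$ is log canonical and $\alpha N\ge3$, then
$$
3\sum_{P\in\Sing\Gamma}q_P\ \ge\ 4N^2-\frac{12N^*}{\alpha}.
$$
\end{prop}

\pf All sums are over $\Sing\Gamma$. By (\ref{hurwitz}),
$$
-e(\Gamma\setminus\Sing\Gamma)=-e(\tilde\Gamma)+\sum r_P=N^*-2N+\sum m_P .
$$
We substitute this in Theorem \ref{TL}(a). The terms $\alpha m_P$ cancel, and
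there remains
$$
(\alpha N-3)^2\ \le\ 9+3\alpha N^*-6\alpha N+\frac{3\alpha^2}4\sum q_P ,
$$
that is, $\alpha^2N^2\le3\alpha N^*+\frac34\alpha^2\sum q_P$.
\epf

\section{The excess of an immersed curve.}

{\bf 3.1.} {\it Definition and upper bound.}
In the notation of 1.3, define the {\it excess} of an immersed curve $C$ by
$$
\eps(C)=\sum_{l\in\theta}(m-2)^2+f .
$$

\begin{prop}\label{P2}
If $C$ is an immersed curve of degree $d\ge4$, then
\begin{equation}\label{upper}
3\eps(C)\ \le\ 2n^2-21d(d-2)+54\delta .
\end{equation}
\end{prop}

\pf Take $\Gamma=B$ and $\alpha=2/d\le\frac12$. The pair is log canonical by
Lemma \ref{L2}. By (\ref{class}) we have $n\ge2d-2\ge\frac32d$, so
$\alpha n\ge3$. Proposition \ref{P1}, with (\ref{q}) on $\theta$ and
(\ref{qc}) on $F$, gives
$$
3\sum_\theta m^2+8f\ \ge\ 4n^2-6d^2 .
$$
Subtracting this from six times (\ref{G}), we get
$$
3\sum_\theta m(m-2)+4f\ \le\ 2n^2-24n+6d^2+12d .
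$$
The left side equals $3\eps(C)+6\sum_\theta(m-2)+f$. Since $m\ge2$ on $\theta$,
by (\ref{K}) it is at least $3\eps(C)+3(n-d)$. Hence
$$
3\eps(C)\ \le\ 2n^2-27n+6d^2+15d .
$$
It remains to substitute $n=d(d-1)-2\delta$ in the term $27n$.
\epf

\vspace{0.2cm}

{\bf 3.2.} {\it The case of a smooth quartic.}
Here a direct count gives a better bound.

\begin{lem}\label{L3}
If $C$ is a smooth quartic, then $\eps(C)\le24$.
\end{lem}

\pf By (\ref{mult}) we have $m\le4-r$, so a line of $\theta$ has $(m,r)=(2,2)$
or $(3,1)$. In both cases $(m-2)^2\le m-r$. Therefore
$\eps(C)\le\kappa=3(12-4)=24$.
\epf

\section{Proof of the main inequality.}

{\bf 4.1.} {\it The union of two dual curves.}
Let $C_1\ne C_2$ be immersed curves of degrees $d_1,d_2\ge4$ with the same set
of bitangents $\theta$. We attach the index $i$ to the objects associated with
$C_i$. The curves $B_1$ and $B_2$ are irreducible and different. Hence
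$\Gamma=B_1+B_2$ is a reduced curve of degree $n_1+n_2$ and class $d_1+d_2$,
and by B\'ezout's theorem
\begin{equation}\label{bezout}
\sum_lm_1(l)\,m_2(l)\ \le\ n_1n_2 .
\end{equation}
Set $\alpha=2/(d_1+d_2)\le\frac14$. The pair $(\PP^2,\alpha\Gamma)$ is log
canonical by Lemma \ref{L2}, and $\alpha(n_1+n_2)\ge3$ because
$n_i\ge\frac32d_i$.

\vspace{0.2cm}

{\bf 4.2.} {\it Types of singular points of the union.}
We estimate the number $q_l$ for the pair $(\PP^2,\alpha\Gamma)$ at each point
$l\in\Sing\Gamma$. If $l\notin\theta$, then $m_1,m_2\le2$, and $m_i=2$ exactly
when $l\in F_i$. So, up to interchanging the curves, there are the following
cases.

1) $l\in\theta$. Then $m_1-2\ge0$ and $m_2-2\ge0$, and by (\ref{q})
$$
q_l\ \le\ 4m_1m_2+(m_1-m_2)^2\ \le\ 4m_1m_2+(m_1-2)^2+(m_2-2)^2 .
$$

2) $l\notin\theta$ and $(m_1,m_2)=(1,1)$ or $(2,2)$. By (\ref{q}),
$q_l\le4m_1m_2$.

3) $l\in F_1$ and $(m_1,m_2)=(2,1)$. By (\ref{q}), $q_l\le9=4m_1m_2+1$.

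4) $l\in F_1$ and $(m_1,m_2)=(2,0)$. Then $l$ is an ordinary cusp of $\Gamma$,
and by (\ref{qc}), $q_l\le\frac23<4m_1m_2+1$.

\noindent No transversality of $B_1$ and $B_2$ is needed here, since (\ref{q})
holds for singularities of any type. Summing over all points and using
(\ref{bezout}), we obtain
\begin{equation}\label{sumq}
\sum_{l\in\Sing\Gamma}q_l\ \le\ 4n_1n_2+\eps(C_1)+\eps(C_2).
\end{equation}

\begin{prop}\label{P3}
Under the assumptions of 4.1,
\begin{equation}\label{lower}
3\eps(C_1)+3\eps(C_2)\ \ge\ 2n_1^2+2n_2^2+2(n_1-n_2)^2-6(d_1+d_2)^2 .
\end{equation}
\end{prop}

\pf By Proposition \ref{P1}, $3\sum q_l\ge4(n_1+n_2)^2-6(d_1+d_2)^2$. Now
apply (\ref{sumq}) and the identity
$4(n_1+n_2)^2-12n_1n_2=2n_1^2+2n_2^2+2(n_1-n_2)^2$.
\epf

\vspace{0.2cm}

{\bf 4.3.} {\it Proof of Theorem \ref{T2}.}
Add the inequalities (\ref{upper}) for $C_1$ and $C_2$ and compare the sum with
(\ref{lower}). The terms $2n_1^2+2n_2^2$ cancel, and we get
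$$
54(\delta_1+\delta_2)\ \ge\
21d_1(d_1-2)+21d_2(d_2-2)-6(d_1+d_2)^2+2(n_1-n_2)^2 .
$$
Since $6(d_1+d_2)^2\le12d_1^2+12d_2^2$ and $21d(d-2)-12d^2=3d(3d-14)$, this
implies (1).

The condition of the Corollary forces $d\ge5$ and means that
$54\delta<3d(3d-14)$. Two such curves cannot satisfy (1), so the Corollary
follows.
\epf

\section{Proof of the uniqueness theorem for smooth curves.}

In this section we prove Theorem \ref{T1}. Suppose that $C_1\ne C_2$ are smooth
curves with the same bitangents, and $4\le d_1\le d_2$. Then
$\delta_1=\delta_2=0$ and $n_i=d_i(d_i-1)$.

\vspace{0.1cm}

{\bf 5.1.} {\it The case $d_2\ge5$.}
The left side of (1) is zero. The number $3d(3d-14)$ is positive for $d\ge5$
and equals $-24$ for $d=4$. If $d_1\ge5$, then the right side of (1) is
positive. If $d_1=4$, then $2(n_1-n_2)^2\ge2(20-12)^2=128$, and the right side
is again positive. This is a contradiction.

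\vspace{0.1cm}

{\bf 5.2.} {\it The case of two quartics.}
Here $n_1=n_2=12$, and (\ref{lower}) gives
$$
3\eps(C_1)+3\eps(C_2)\ \ge\ 576-384=192 .
$$
By Lemma \ref{L3} the left side is at most $144$. This contradiction proves
Theorem \ref{T1}.
\epf

\section{Curves with arbitrary singularities.}

{\bf 6.1.} {\it Three inequalities.}
Let $C_1$ and $C_2$ be as in Theorem \ref{T3}, so that $d_1=d\ge d_2$ and
$n_1=n$. We may assume that $n^2>40d^3$, since otherwise there is nothing to
prove. In particular, $n>6d$. Set
$$
W=\Sing B_1\cup\Sing B_2,\qquad X=\sum_{l\in W}(m_1-m_2)^2 .
$$
By (\ref{mult}) we have $m_i<d$ everywhere. Hence by 1.4(ii) the divisors
$\frac1dB_1$, $\frac1dB_2$ and $\frac1{2d}(B_1+B_2)$ define log canonical
pairs. Proposition \ref{P1} and (\ref{q}) give
\begin{equation}\label{single}
3\sum_Wm_1^2\ \ge\ 4n_1^2-12d^2,\qquad 3\sum_Wm_2^2\ \ge\ 4n_2^2-36d^2 .
\end{equation}
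(If $n_2<3d$, the proposition does not apply to $B_2$, but then the right side
of the second inequality is negative.)

At a singular point of $B_1+B_2$ outside $W$ we have $m_1=m_2=1$. So, by
B\'ezout's theorem, the sum of $(m_1+m_2)^2$ over $\Sing(B_1+B_2)$ is at most
$4n_1n_2+X$. Proposition \ref{P1} for the union gives
\begin{equation}\label{union}
3X\ \ge\ 4(n_1^2-n_1n_2+n_2^2)-48d^2 .
\end{equation}

\begin{lem}\label{L4}
We have
$$
\sum_W(m_1m_2-m_1-m_2)\ \le\ 16d^2,\qquad
\sum_W|m_1-m_2|\ \ge\ \frac{n^2}d-16d .
$$
\end{lem}

\pf By (\ref{genus}), $\sum_Wm_i(m_i-1)\le n_i^2$. Since
$3m(m-2)=6m(m-1)-3m^2$, it follows from (\ref{single}) that
$$
3\sum_W\bigl(m_1(m_1-2)+m_2(m_2-2)\bigr)\ \le\ 2n_1^2+2n_2^2+48d^2 .
$$
By (\ref{union}), $3X\ge2n_1^2+2n_2^2-48d^2$. The first assertion now follows
from the identity
$$
2(m_1m_2-m_1-m_2)=m_1(m_1-2)+m_2(m_2-2)-(m_1-m_2)^2 .
$$
Next, $4(n_1^2-n_1n_2+n_2^2)\ge3n_1^2$, so (\ref{union}) also gives
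$X\ge n^2-16d^2$. The second assertion follows because $|m_1-m_2|\le d$.
\epf

\vspace{0.2cm}

{\bf 6.2.} {\it Proof of Theorem \ref{T3}.}
Let $W'\subset W$ be the set of points which are singular on exactly one of
the curves $B_1$, $B_2$. We claim that
$$
m_1m_2-m_1-m_2\ \ge\
\begin{cases}
\phantom{-}|m_1-m_2| & \mbox{on } W\setminus W',\\
-|m_1-m_2| & \mbox{on } W'.
\end{cases}
$$
By symmetry let $m_1\ge m_2$; then $m_1\ge2$. The left side is
$m_1(m_2-1)-m_2$. It is at least $m_1-m_2$ if $m_2\ge2$, it equals $-1$ if
$m_2=1$, and it equals $-m_1$ if $m_2=0$. This proves the claim. Summing over
$W$ and applying Lemma \ref{L4}, we obtain
$$
2\sum_{W'}|m_1-m_2|\ \ge\ \sum_W|m_1-m_2|-16d^2\ \ge\ \frac{n^2}d-16d-16d^2 ,
$$
and consequently
\begin{equation}\label{Wprime}
\sum_{W'}\max(m_1,m_2)\ \ge\ \frac{n^2}{2d}-8d^2-8d .
\end{equation}

At a singular point with one branch we have $m\le2(m-r)$. By (\ref{kappa}), the
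points of $W'$ at which the singular curve has only one branch contribute at
most $2\kappa_1+2\kappa_2\le12d(d-2)$ to the sum (\ref{Wprime}). The other
points of $W'$ therefore contribute at least $\frac{n^2}{2d}-20d^2$, and each
of them contributes at most $d$. Such a point is a proper bitangent of one of
the curves. It is not a proper bitangent of the other curve, since it is not a
singular point of its dual. This proves Theorem \ref{T3}.
\epf

\begin{rem}
{\rm Some restriction on the singularities is necessary in Theorem \ref{T3}
and in the Corollary to Theorem \ref{T2}. The curves $y=\lambda x^d$,
$\lambda\ne0$, have class $d$ and no proper bitangents. Quartics with three
nodes depend on 11 parameters, while their four bitangents depend on at most 8.
We do not know whether the condition $n^2>40d^3$ can be replaced by $n>Kd$
with an absolute constant $K$.}
\end{rem}

\begin{thebibliography}{CS2}

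\bibitem[CS1]{CS1} L.~Caporaso, E.~Sernesi, {\it Recovering plane curves from
their bitangents}, J. Algebraic Geom. {\bf 12} (2003), 225--244.

\bibitem[CS2]{CS2} L.~Caporaso, E.~Sernesi, {\it Characterizing curves by their
odd theta-characteristics}, J. Reine Angew. Math. {\bf 562} (2003), 101--135.

\bibitem[H]{H} F.~Hirzebruch, {\it Arrangements of lines and algebraic
surfaces}, in: Arithmetic and Geometry, Vol.~II, Progr. Math. {\bf 36},
Birkh\"auser, 1983, 113--140.

\bibitem[Ko]{Ko} J.~Koll\'ar, {\it Singularities of pairs}, in: Algebraic
Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. {\bf 62}, Part 1,
Amer. Math. Soc., 1997, 221--287.

\bibitem[La]{La} A.~Langer, {\it Logarithmic orbifold Euler numbers of surfaces
with applications}, Proc. London Math. Soc. (3) {\bf 86} (2003), 358--396;
arXiv:math/0012180.

\bibitem[Le]{Le} D.~Lehavi, {\it Any smooth plane quartic can be reconstructed
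from its bitangents}, Israel J. Math. {\bf 146} (2005), 371--379;
arXiv:math/0111017.

\end{thebibliography}

\end{document}
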